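\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical quasi-linear Schr\"odinger-Hartree equation without finite energy]{Finite energy, radial symmetry and Schoen-type Harnack inequality for all positive solutions to the critical quasi-linear Schr\"odinger-Hartree equation}
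\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical quasi-linear Schr\"odinger-Hartree equation
\[
-\Delta_p u=\left(|x|^{-\sigma}\ast u^{q}\right)u^{q-1},\qquad q=\frac{p(2N-\sigma)}{2(N-p)},
\]
in the full range $1<p<N$, $0<\sigma<N$. We prove that every positive, locally bounded weak solution in $\R^N$ has finite energy and is radially symmetric and strictly decreasing about some point. Nothing is assumed at infinity except that the convolution converges. For $p\neq2$, symmetry was previously known only in the energy space $D^{1,p}(\R^N)$. We deduce a Schoen-type Harnack inequality and a universal local energy bound for solutions in arbitrary domains when $\sigma(2-p)<2p$. Outside this range, every entire solution violates the Harnack inequality. The proof tests the equation with a variation that stretches each one-dimensional section of each superlevel set about its own midpoint, and combines the resulting estimate with a rigidity principle based on the Pohozaev identity.
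\end{abstract}

\maketitle

{\small {\bf Keywords:} $p$-Laplacian; Hartree nonlinearity; Critical exponent; Solutions without finite energy; Radial symmetry; Harnack inequality.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $N\geq2$, $1<p<N$ and $0<\sigma<N$. This paper is about positive solutions of
\begin{equation}\label{eq}
-\Delta_p u=\left(|x|^{-\sigma}\ast u^{q}\right)u^{q-1}\quad\text{in }\R^N,\qquad q:=\frac{p(2N-\sigma)}{2(N-p)},
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. For this value of $q$, the equation and the norm of
\[
D^{1,p}(\R^N)=\{u\in L^{p^\star}(\R^N):\nabla u\in L^p(\R^N)\},\qquad p^\star=\frac{Np}{N-p},
\]
are invariant under the same dilations. Solutions in $D^{1,p}(\R^N)$ arise as extremals of a nonlocal Sobolev inequality, see Lions \cite{Lions}. The choice $\sigma=2p<N$ gives $q=p$ and the static Schr\"odinger-Hartree equation
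\begin{equation}\label{eqH}
-\Delta_p u=\left(|x|^{-2p}\ast u^{p}\right)u^{p-1}\quad\text{in }\R^N.
\end{equation}

The model for the theory is the theorem of Caffarelli, Gidas and Spruck \cite{CGS}, which classifies the positive solutions of $-\Delta u=u^{(N+2)/(N-2)}$ with no hypothesis at infinity. This absence of hypotheses is what makes the theorem useful in blow-up analysis, where the limits have no a priori energy bound. For \eqref{eq} with $p=2$, the corresponding theorem is due to Le \cite{Le20} and to Dai, Liu and Qin \cite{DLQ}. These proofs depend on conformal invariance, which is lost for $p\neq2$.

For the local equation $-\Delta_pu=u^{p^\star-1}$, finite energy solutions were classified by Damascelli, Merch\'an, Montoro and Sciunzi \cite{DMMS}, V\'etois \cite{Vet} and Sciunzi \cite{Sci}. The energy hypothesis was removed under various restrictions in \cite{CMR,Ou}, and recently in full by Zhang \cite{Zhang}, who also proved a Schoen-type Harnack inequality. The works \cite{CMR,Ou,Zhang} use differential identities adapted to the explicit Aubin-Talenti profiles. We know of no such identity for \eqref{eq}.

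For \eqref{eq} with $p\neq2$, Dai, Li and Liu \cite{DLL} proved sharp decay estimates and radial symmetry when $\sigma\leq2p$. Le \cite{Le26} treated $\sigma>2p$ under the condition $q>1$, and found that the decay rate changes at $\sigma(2-p)=2p$. Both papers assume $u\in D^{1,p}(\R^N)$, which in \cite{DLL} is regarded as necessary for the convolution to be well defined. The convolution converges for many other functions, however, for instance for those decaying like $|x|^{-(N-p)/p}$ and for infinite sums of bubbles. The question is whether any of them can solve \eqref{eq}.

\subsection{Main results}
We show that none can. We use the following notion of solution.

\begin{defn}\label{defsol}
Let $\Omega\subset\R^N$ be open. A \emph{positive solution in $\Omega$} is a function $u\in W^{1,p}_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$, positive almost everywhere, such that $\int_\Omega u^q(y)(1+|y|)^{-\sigma}dy<\infty$ and
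\[
-\Delta_pu=vu^{q-1}\in L^1_{loc}(\Omega)\quad\text{in the sense of distributions},\qquad v(x):=\int_\Omega\frac{u^q(y)}{|x-y|^\sigma}\,dy .
\]
The solution is \emph{entire} if $\Omega=\R^N$.
\end{defn}

The integral condition says only that $v$ is not identically $+\infty$.

\begin{thm}[Finite energy and radial symmetry]\label{main}
Let $N\geq2$, $1<p<N$ and $0<\sigma<N$. Every positive entire solution $u$ of \eqref{eq} belongs to $D^{1,p}(\R^N)$, and
\[
u(x)=\lambda^{\frac{N-p}{p}}U(\lambda|x-x_0|)
\]
for some $\lambda>0$ and $x_0\in\R^N$, where $U$ is a radial solution with $U(0)=1$ and $U'(r)<0$ for all $r>0$.
\end{thm}

\begin{rem}\label{rembdd}
If $\sigma\leq2p$, local boundedness need not be assumed. Indeed, for $0\le u\in W^{1,p}_{loc}$ the Hardy-Littlewood-Sobolev inequality gives $v\in L^{2N/\sigma}_{loc}$, so that $vu^{q-p}\in L^{N/p}_{loc}$. The local Moser iteration in the proof of \cite[Lemma 3.1]{DLL} gives $u\in L^r_{loc}$ for all $r<\infty$. The same is then true of $vu^{q-p}$, and $u\in L^\infty_{loc}$ by \cite{Serrin}. Also, by the weak Harnack inequality, a nonnegative entire solution is either zero or positive.
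\end{rem}

Theorem \ref{main} makes the decay estimates of \cite{DLL,Le26} unconditional. For \eqref{eqH} we obtain the following statement.

\begin{cor}
Let $1<p<N/2$, and let $0\leq u\in W^{1,p}_{loc}(\R^N)$ be a weak solution of \eqref{eqH} for which the convolution is not identically infinite. Then either $u\equiv0$, or $u\in D^{1,p}(\R^N)$ is radially symmetric and strictly decreasing about some point. In the second case $u$ and $|\nabla u|$ are comparable at infinity to $|x|^{-\frac{N-p}{p-1}}$ and $|x|^{-\frac{N-1}{p-1}}$ respectively.
\end{cor}

The uniqueness of the profile $U$, conjectured in \cite{DLL}, is a separate question about radial solutions. It is neither proved nor used here.

\subsection{A Schoen-type Harnack inequality}
Since Theorem \ref{main} has no energy hypothesis, it applies to blow-up limits. This leads to a universal estimate for solutions in domains. For the local equation, see \cite{LZ} when $p=2$ and \cite{Zhang} in general.

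\begin{thm}[Harnack inequality and energy bound]\label{harnack}
Assume $\sigma(2-p)<2p$, which holds in particular if $p\geq2$ or $\sigma\leq2p$. There is $C=C(N,p,\sigma)$ such that every positive solution in an open set $\Omega\supset B_{3R}$ satisfies
\begin{equation}\label{H}
\Big(\sup_{B_R}u\Big)\Big(\inf_{B_{2R}}u\Big)^{p-1}\leq CR^{p-N},
\end{equation}
\begin{equation}\label{HE}
\int_{B_{R/2}}\left(|\nabla u|^p+vu^q\right)dx\leq C .
\end{equation}
If $\sigma(2-p)\geq2p$, then no positive entire solution satisfies \eqref{H} with a constant independent of $R$.
\end{thm}

Entire solutions exist whenever $q>1$, by \cite{Lions} together with Remark \ref{rembdd} and \cite[Theorem 2]{Le26}. This includes the threshold case $\sigma(2-p)=2p$, so the condition in Theorem \ref{harnack} is sharp.

\medskip

We now describe the proof and its sources. The idea of slicing superlevel sets into intervals and comparing pairs of intervals comes from the proof of the Lane-Emden conjecture in \cite{OAI}; see \cite{MW} for Riesz kernels. Guo, Hu, Peng and Yuan \cite{GHPY} kept the midpoint term in this comparison as a measure of asymmetry. They combined it with an isolation theorem for the ground state and a covering argument, and so classified the solutions of the critical Lane-Emden system. We borrow this overall scheme, and our Lemma \ref{lemH} is a version of the interval comparison. Those papers represent the unknowns as linear potentials, which is impossible for $\Delta_p$. Three new steps are needed.

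First, we prove an inequality for the $p$-Laplacian tested against the stretching of intervals (Lemma \ref{lemD}). It is a localized, infinitesimal relative of Brock's continuous Steiner symmetrization \cite{Brock}. Second, we prove an isolation principle that needs neither uniqueness nor nondegeneracy (Proposition \ref{glue}). We replace the solution outside a ball by a smaller exterior solution, and find that all the resulting errors in the Pohozaev identity have the same sign. Third, we show that distant mass cannot add a constant to the Hartree potential in a blow-up limit (Lemma \ref{blow}).

\smallskip

Section \ref{s2} collects standard estimates and the Pohozaev identities. Section \ref{s3} proves the key estimate for the symmetry defect, and Section \ref{s4} proves the isolation principle. Theorems \ref{main} and \ref{harnack} are proved in Sections \ref{s5} and \ref{s6}.

\smallskip

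We write $B_r=B_r(0)$, and $C,c$ are positive constants that may change from line to line. We put
\[
K(x)=|x|^{-\sigma},\qquad \alpha=\frac{N-p}{p},\qquad \kappa=\frac{N-p}{p-1},
\]
so that
\[
\alpha<\kappa,\qquad \frac p2<q<p^\star,\qquad \alpha q=N-\frac\sigma2,\qquad \alpha(2q-p)=N-\sigma+p .
\]
A \emph{rescaling} of $u$ is a function $\lambda^\alpha u(x_0+\lambda\,\cdot)$. Rescalings of solutions are solutions.

\section{Preliminaries}\label{s2}

\subsection{Some basic estimates}
A positive solution is $p$-superharmonic, hence locally bounded away from zero, and $v$ is continuous. Thus $u\in C^{1,\beta}_{loc}$ for some $\beta>0$ by \cite{DiB,Tol}.

\begin{lem}\label{basic}
Let $u\in C^1(B_{3r/2})$ be positive, let $-\Delta_pu=f\geq0$ with $f$ continuous, and put $m=\min_{\overline B_r}u$. Then
\begin{equation}\label{wh}
\int_{B_r}u^{p-1}\leq Cr^Nm^{p-1},\qquad \int_{B_r}f\leq Cr^{N-p}m^{p-1},
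\end{equation}
\begin{equation}\label{log}
\int_{B_r}\left(u^{-p}|\nabla u|^p+fu^{1-p}\right)\leq Cr^{N-p}.
\end{equation}
If $f\leq Mr^{-p}u^{p-1}$, then $\|u(r\,\cdot)\|_{C^{1,\beta}(\overline B_1)}\leq C(M)m$. If the hypotheses hold in all of $\R^N$, then $r^\kappa\min_{\overline B_r}u$ is nondecreasing in $r$.
\end{lem}

\begin{proof}
The first inequality in \eqref{wh} is the weak Harnack inequality \cite{Tru}. The second follows from it by integrating over $x\in B_r$ the bound $r^{p-N}\int_{B_{r/16}(x)}f\leq Cu(x)^{p-1}$ of \cite[Theorem 1.6]{KM}. For \eqref{log}, test the equation with $\phi^pu^{1-p}$, where $\phi$ is a cut-off function. The $C^{1,\beta}$ bound combines the Harnack inequality \cite{Serrin,Tru} with \cite{DiB,Tol}. The last claim follows by comparison with the $p$-harmonic function $|x|^{-\kappa}$.
\end{proof}

Blow-up limits will a priori solve a more general equation. Given constants $a,b\geq0$ with $a+b>0$, an \emph{$(a,b)$-solution} is a positive function $u\in C^1(\R^N)$ such that
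\[
-\Delta_pu=vu^{q-1}\ \text{ in }\R^N,\qquad v=aK\ast u^q+b<\infty ,
\]
where $v=b$ if $a=0$. Positive entire solutions are the $(1,0)$-solutions.

\begin{lem}\label{inf}
In Lemma \ref{basic}, suppose that $f=vu^{q-1}$ and $v\geq aK\ast(u^q\one_{B_r})+b$ in $B_r$, with $a,b\ge0$. Then
\[
a\,r^{N-\sigma+p}m^{2q-p}+b\,r^pm^{q-p}\leq C .
\]
In particular $m\leq Cr^{-\alpha}$ if $a=1$. An $(a,b)$-solution with $b>0$ can exist only if $q>p$, and then $m\leq C(br^p)^{-1/(q-p)}$.
\end{lem}

\begin{proof}
By \eqref{wh}, $m\leq u\leq Cm$ on at least half of $B_r$. Hence $v\geq c\,ar^{N-\sigma}m^q+b$ in $B_r$, and $\int_{B_r}u^{q-p}\geq cr^Nm^{q-p}$. Insert these bounds in \eqref{log}. If $b>0$ and $q\leq p$, then $m^{q-p}\geq u(0)^{q-p}$, and $r\to\infty$ gives a contradiction.
\end{proof}

We also need Simon's absorption lemma \cite{Simon}.

\begin{lem}\label{absorb}
For each $\delta\geq0$ there is $\varepsilon_0(N,\delta)>0$ with the following property. If a locally finite measure $\cM$ on $\R^N$ satisfies $\cM(B_r(x))\leq\varepsilon_0\cM(B_{7r}(x))+Mr^{-\delta}$ for all balls, then $\cM(B_r(x))\leq CMr^{-\delta}$ for all balls.
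\end{lem}

\begin{proof}
Fix a large ball $B$, and let $S<\infty$ be the supremum of $r^\delta\cM(B_r(x))$ over all $x,r$ with $B_{2r}(x)\subset B$. Cover such a ball $B_r(x)$ by $n=n(N)$ balls $B_{r/14}(x_i)$ with $x_i\in B_r(x)$. Since $B_r(x_i)\subset B$, we get $S\leq n(2^\delta\varepsilon_0S+14^\delta M)$. Take $\varepsilon_0=2^{-\delta-1}/n$.
\end{proof}

\subsection{Approximation and Pohozaev identities}
Let $\cL^\varepsilon(\xi)=\frac1p(\varepsilon^2+|\xi|^2)^{p/2}$.

\begin{lem}\label{approx}
Let $u\in C^1$ solve $-\Delta_pu=f$, with $f$ continuous, near a closed ball $\overline B$. There are $\varepsilon_k\downarrow0$ and polynomials $w_k$ with $\partial_1w_k\not\equiv0$ such that $w_k\to u$ in $C^1(\overline B)$ and $-\dv D\cL^{\varepsilon_k}(\nabla w_k)\to f$ uniformly on $\overline B$.
\end{lem}

\begin{proof}
On a slightly larger ball, take smooth $f_k\to f$ uniformly, and solve $-\dv D\cL^{\varepsilon_k}(\nabla u_k)=f_k$ with boundary values $u$. The $u_k$ are uniformly bounded and smooth in the interior, and they satisfy interior $C^{1,\beta}$ estimates independent of $k$ \cite{DiB,Tol}. By uniqueness for the limit Dirichlet problem, $u_k\to u$ in $C^1(\overline B)$. Now approximate each $u_k$ in $C^2(\overline B)$ by a polynomial.
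\end{proof}

Define
\[
Zu=x\cdot\nabla u+\alpha u,\qquad \cA g=x\cdot\nabla g+\alpha q\,g,
\]
so that $\cA(u^q)=qu^{q-1}Zu$, and put
\[
\Pi(u;\rho)=\int_{\partial B_\rho}\Big(Zu\,|\nabla u|^{p-2}\partial_ru-\frac\rho p|\nabla u|^p\Big)dS,\qquad \Pi(u;0)=0 .
\]
If $u\in C^1$ and $-\Delta_pu=f$ is continuous, then
\[
\dv\Big(Zu\,|\nabla u|^{p-2}\nabla u-\frac1p|\nabla u|^px\Big)=-fZu
\]
in the sense of distributions. This is the Pohozaev identity for $C^1$ solutions \cite{DMS}. It follows from Lemma \ref{approx} by a direct computation, because $(1+\alpha)p=N$. Hence, if $u$ is $C^1$ and $f$ is continuous on the closure of an annulus (or of a ball, when $\rho_1=0$), then
\begin{equation}\label{poho}
\Pi(u;\rho_2)-\Pi(u;\rho_1)=-\int_{\rho_1<|x|<\rho_2}fZu .
\end{equation}

For the nonlocal term, put
\[
\Gamma(x,y)=x\cdot\nabla_xK(x-y)+\frac\sigma2K(x-y)=\frac\sigma2\,\frac{|y|^2-|x|^2}{|x-y|^{\sigma+2}},
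\]
\[
Q(g;\rho)=\iint_{|x|<\rho<|y|}\Gamma(x,y)g(x)g(y)\,dx\,dy .
\]
Note that $Q(g;\rho)\geq0$ when $g\geq0$.

\begin{lem}
Let $g\geq0$ be Lipschitz on $\overline B_\rho$ and bounded near $\partial B_\rho$, with $\int g(1+|y|)^{-\sigma}dy<\infty$. Then, for $|y|>\rho$,
\begin{equation}\label{N1}
\int_{B_\rho}K(x-y)\cA g(x)\,dx=\rho\int_{\partial B_\rho}K(x-y)g(x)\,dS_x-\int_{B_\rho}\Gamma(x,y)g(x)\,dx,
\end{equation}
and
\begin{equation}\label{N2}
\int_{B_\rho}(K\ast g)\,\cA g=\rho\int_{\partial B_\rho}g\,(K\ast g)\,dS-Q(g;\rho).
\end{equation}
Moreover,
\begin{equation}\label{N3}
\begin{aligned}
\int_{B_\rho}\Gamma(x,y)|x|^{-\alpha q}dx&=\rho^{1-\alpha q}\int_{\partial B_\rho}K(x-y)\,dS_x&&\text{for }|y|>\rho,\\
\int_{\R^N\setminus B_\rho}\Gamma(x,y)|y|^{-\alpha q}dy&=\rho^{1-\alpha q}\int_{\partial B_\rho}K(x-y)\,dS_y&&\text{for }|x|<\rho.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
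Since $\cA g=\dv(xg)-\frac\sigma2g$, \eqref{N1} is an integration by parts. With $g_\lambda=\lambda^{\alpha q}g(\lambda\,\cdot)$, we have
\[
\int_{B_{\lambda\rho}}\int_{B_{\lambda\rho}}K(x-y)g(x)g(y)=\int_{B_\rho}\int_{B_\rho}K(x-y)g_\lambda(x)g_\lambda(y).
\]
The left derivative at $\lambda=1$ gives \eqref{N2} for the function $g\one_{B_\rho}$. Adding the integral of \eqref{N1} against $g(y)$ over $|y|>\rho$ gives \eqref{N2} in general. Finally, \eqref{N3} follows from the divergence theorem, since
\[
\dv_x\big(x|x|^{-\alpha q}K(x-y)\big)=|x|^{-\alpha q}\Gamma(x,y),\qquad \Gamma(y,x)=-\Gamma(x,y).
\]
There is no contribution from $0$ or $\infty$, because $N-\sigma<\alpha q<N$.
\end{proof}

\section{The key estimate for the symmetry defect}\label{s3}

\subsection{The defect}
Let $u$ be positive and $C^1$ on $\R^N$ or on $\R^N\setminus\{0\}$, and let $e\in\Sp$. For $x'\in e^\perp$ and $t>0$, let $\mathcal I(x',t)$ be the set of components of $\{u>t\}\cap(x'+\R e)$. We define a $\sigma$-finite measure $\nu_e$ on these intervals by
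\[
\int\phi(I)\,d\nu_e(I)=\int_{e^\perp}\int_0^\infty\sum_{I\in\mathcal I(x',t)}\phi(I)\,qt^{q-1}dt\,dx' .
\]
The intervals on any one line form a null set. The layer cake formula reads
\begin{equation}\label{cake}
\int_{\R^N}\psi\,u^q\,dx=\int\Big(\int_I\psi\Big)d\nu_e(I).
\end{equation}
For a bounded interval $I$, let $c_I$ be the $e$-coordinate of its midpoint. For bounded intervals $I,J$ on different lines, put
\[
D(I,J)=-(c_I-c_J)\int_I\int_J\partial_eK(x-y)\,dy\,dx .
\]
Then $D(I,J)\geq0$, \emph{with equality only if $c_I=c_J$}. To see this, write $K(x-y)=k((x-y)\cdot e)$ on the two lines, where $k$ is even and $k'<0$ on $(0,\infty)$. Let $\psi$ be the convolution of the indicator functions of two centered intervals of lengths $|I|$ and $|J|$. It is even, nonincreasing on $[0,\infty)$ and compactly supported. By symmetry we may suppose $c=c_I-c_J>0$, and then
\[
D(I,J)=-c\int_0^\infty k'(r)\,[\psi(r-c)-\psi(r+c)]\,dr>0 .
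\]

Let $de$ be the uniform probability measure on $\Sp$. The \emph{defect} of $u$ in an open set $\Omega$ is
\[
\cD(u;\Omega)=\int_{\Sp}\iint_{I,J\Subset\Omega}D(I,J)\,d\nu_e(I)\,d\nu_e(J)\,de .
\]
It is increasing in $\Omega$, superadditive on disjoint sets, and invariant under rescalings. It vanishes if $u$ is radial and decreasing. It is also lower semicontinuous:
\begin{equation}\label{lsc}
u_k\to u\ \text{in }C^1_{loc}(\Omega)\quad\Longrightarrow\quad \cD(u;\Omega)\leq\liminf_{k\to\infty}\cD(u_k;\Omega).
\end{equation}
Indeed, on each line almost every $t$ is a regular value of $u$. For such $t$, distinct components $I\Subset\Omega$ are limits of distinct components of $\{u_k>t\}$, and Fatou's lemma applies.

We fix
\[
\theta=\frac1N\min\{1,p-1,q\}.
\]
For $0<t\leq u(x)$, let $\ell_e(x,t)$ be the length of the component of $\{u\geq t\}\cap(x+\R e)$ that contains $x$.

\begin{lem}\label{length}
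Let $u$ be an $(a,b)$-solution, and put $m=\min_{\overline B_{3R}}u$. For $x\in B_{3R}$,
\begin{equation}\label{len}
\int_{\Sp}\min\{1,\ell_e(x,t)/R\}\,de\leq C(m/t)^\theta .
\end{equation}
In particular, for almost every $e$, $\nu_e$-almost every interval is bounded.
\end{lem}

\begin{proof}
The segment of length $\frac12\min\{R,\ell_e\}$ from $x$, in one of the directions $\pm e$, lies in $\{u\geq t\}\cap B_{4R}$. By polar coordinates and \eqref{wh},
\[
\int_{\Sp}\min\{1,\ell_e/R\}^N de\leq CR^{-N}|\{u\geq t\}\cap B_{4R}|\leq C(m/t)^{N\theta}.
\]
H\"older's inequality gives \eqref{len}. By Lemma \ref{inf}, $m\to0$ as $R\to\infty$. So for all $x$ and $t$ we have $\ell_e(x,t)<\infty$ for almost every $e$, and Fubini's theorem gives the last claim.
\end{proof}

\begin{lem}\label{rigid}
{\rm(i)} A positive entire solution with $\cD(u;\R^N)=0$ is radial about some point, and its radial derivative is negative away from that point.

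{\rm(ii)} If $U\in C^1(\R^N\setminus\{0\})$ satisfies $c\leq|x|^\alpha U\leq C$ and $\cD(U;\R^N\setminus\{0\})=0$, then $U$ is radial about $0$.
\end{lem}

\begin{proof}
In both cases, for almost every $e$, almost all intervals are bounded and almost all pairs satisfy $c_I=c_J$. Call such a direction good. For a good $e$, almost every nonempty section of a superlevel set is a single bounded interval, with midpoint on a fixed hyperplane $H_e\perp e$. So the function is symmetric about $H_e$. In case (ii), $H_e$ must contain $0$, the only point near which $U$ is unbounded. Since good directions are dense, $U$ is radial.

In case (i), choose an orthonormal basis of good directions, and let $x_0$ be the intersection of their hyperplanes. Then $u$ is even about $x_0$. If $x_0\notin H_e$ for some good $e$, then $u$ is also even about the mirror image of $x_0$ in $H_e$, so it is periodic in the direction $e$. This is impossible, as the sections are bounded. Hence $u$ is radial about $x_0$. Finally $u'<0$, because $-(r^{N-1}|u'|^{p-2}u')'>0$ and $u'(0)=0$.
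\end{proof}

The goal of this section is the following estimate.

\begin{prop}[Key estimate]\label{key}
Let $u$ be an $(a,b)$-solution and $R>0$. Put $m=\min_{\overline B_{3R}}u$, $\eta(x)=\min\{1,(2-|x|/R)_+\}$, and
\[
\cR=\int_{B_{3R}}\Big(\frac mu\Big)^\theta\left(|\nabla u|^p+vu^q\right)dx+R^{N-p}m^p .
\]
Then, with $C=C(N,p,\sigma)$,
\begin{equation}\label{key1}
a\,\cD(u;B_R)+b\int\eta u^q\leq C\cR,
\end{equation}
\begin{equation}\label{key2}
\Big|\int\eta|\nabla u|^p-\int\eta vu^q\Big|\leq C\cR .
\end{equation}
\end{prop}

Replacing $u$ by $u(R\,\cdot)$, which only changes $a$ and $b$, we take $R=1$ for the rest of this section. If $\partial_eu(x)\neq0$, then $x$ is an endpoint of exactly one component $I(x)$ of $\{u>u(x)\}\cap(x+\R e)$. We put
\[
S_eu(x)=|\partial_eu(x)|\int_{I(x)}\min\{\eta(x),\eta(y)\}\,dy,
\]
and $S_eu(x)=0$ if $\partial_eu(x)=0$. Where $\eta=1$, this is the variation of $u$ obtained by stretching every interval about its own midpoint. It may be discontinuous, so we cannot use it directly as a test function.

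\subsection{Estimate of the quasi-linear term}

\begin{lem}\label{lemD}
Let $u\in C^1(\R^N)$ solve $-\Delta_pu=f\geq0$, with $f$ continuous. For every $e\in\Sp$,
\[
\int fS_eu\leq2\int\eta\Big(\frac1p|\nabla u|^p-|\nabla u|^{p-2}(\partial_eu)^2\Big)+C\int_{B_2}\min\{1,\ell_e(x,u(x))\}|\nabla u|^p .
\]
\end{lem}

\begin{proof}
We take $e=e_1$, write $x=(x_1,x')$, and drop the index $e$.

\smallskip
\noindent{\bf Step 1.} \emph{Reduction to polynomials.}
Let $\cL=\cL^\varepsilon$ and $\cL_1=\partial_{\xi_1}\cL$. Let $w$ be a polynomial with $w_1:=\partial_1w\not\equiv0$, and now let $f=-\dv D\cL(\nabla w)$. We shall prove that
\begin{equation}\label{poly}
\int fSw\leq2\int\eta(\cL-w_1\cL_1)+C(p)\int_{B_2}\min\{1,\ell(x,w(x))\}\,\cL .
\end{equation}
Here $\ell$ refers to $w$, and $\cL,\cL_1$ are evaluated at $\nabla w$ unless another argument is shown.

This implies the lemma. Indeed, take $w_k$ from Lemma \ref{approx} on $\overline B_3$. The functions $Sw_k$ are uniformly bounded and vanish outside $B_2$. If $\partial_1u(x)\neq0$, each point of $I(x)\cap B_2$ belongs to the corresponding interval of $w_k$ for large $k$, so $\liminf Sw_k\geq Su$. Since $\ell$ is defined by a closed condition, $\min\{1,\ell(x,w(x))\}$ is upper semicontinuous under uniform convergence of $w$ on $\overline B_3$. As the limiting $f$ is nonnegative, Fatou's lemma applies to both sides.

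\smallskip
\noindent{\bf Step 2.} \emph{An inequality on a half-space.}
The vector field $T=w_1D\cL-\cL e_1$ satisfies $\dv T=-fw_1$ and $|T|\leq(p+1)\cL$. Its first component is $T_1=w_1\cL_1-\cL$. Fix $s\in\R$ with $w_1(s,\cdot)\not\equiv0$. On $\Sigma=\{x_1>s\}$ define the locally Lipschitz functions
\[
M(x)=\min_{s\leq y\leq x_1}w(y,x'),\qquad h=w-M\geq0,\qquad \zeta(x)=\min\{\eta(s,x'),\eta(x)\}.
\]
Since the superlevel sets of $\eta$ are convex, $\zeta$ is nonincreasing in $x_1$. Put $\chi_\tau=(1-h/\tau)_+$ for $\tau>0$. The divergence theorem for $\zeta\chi_\tau T$ gives
\begin{equation}\label{half}
-\int_\Sigma fw_1\zeta\chi_\tau=-\int_{\{x_1=s\}}\eta T_1\,dx'-\int_\Sigma\chi_\tau T\cdot\nabla\zeta+\frac1\tau\int_{\{0<h<\tau\}}\zeta\,T\cdot\nabla h .
\end{equation}

We study the last term on a line with $w_1(s,x')\neq0$, and omit $x'$ from the notation. On this line $\{h>0\}$ is a finite union of maximal intervals $(y_i,y_i^*)$, possibly with $y_i^*=\infty$. On the $i$-th interval $M=w(y_i)$. Either $y_i>s$ and $w_1(y_i)=0$, or $y_i=s$. The second case occurs exactly when $w_1(s)>0$, and we then write $s^*=y_i^*$.

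At points of the $i$-th interval where $M$ is differentiable, we have
\[
\nabla M=\xi_i:=(0,\nabla_{x'}w(y_i)),
\]
because the function $x\mapsto w(y_i,x')$ touches $M$ from above there. Hence
\[
T\cdot\nabla h=-w_1H(\nabla w,\xi_i),\qquad H(\xi,\xi'):=\cL(\xi)+D\cL(\xi)\cdot(\xi'-\xi).
\]
By convexity, $H(\xi,\xi')\leq\cL(\xi')$. On the $i$-th interval $h=w-w(y_i)$. So, as $\tau\to0$, the measure $\tau^{-1}w_1\one_{\{0<h<\tau\}}dx_1$ on this interval tends to $\delta_{y_i}-\delta_{y_i^*}$. The total variation on the whole line is bounded in terms of the degree of $w$. By dominated convergence, the last term in \eqref{half} tends to the integral in $x'$ of
\[
\sum_i\Big[\zeta(y_i^*)H(\nabla w(y_i^*),\xi_i)-\zeta(y_i)H(\nabla w(y_i),\xi_i)\Big],
\]
where terms at infinity are read as zero.

If $y_i>s$, then $\nabla w(y_i)=\xi_i$, and the $i$-th term is at most $(\zeta(y_i^*)-\zeta(y_i))\cL(\xi_i)\leq0$. If $y_i=s$, then $H(\nabla w(s),\xi_i)=-T_1(s)$, so the contribution of $y_i$ cancels the boundary term in \eqref{half} on this line. To estimate the contribution of $s^*$, let $\bar\xi=(-w_1(s),\nabla_{x'}w(s))$. Then $\xi_i=\bar\xi+w_1(s)e_1$ and $\cL(\bar\xi)=\cL(\nabla w(s))$, so
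\[
H(\nabla w(s^*),\xi_i)\leq\cL(\nabla w(s))+\cL_1(\nabla w(s^*))\,w_1(s).
\]
Finally, $w_1\leq0$ on $\Sigma\cap\{h=0\}$ and $|\nabla\zeta|\leq1$. Letting $\tau\to0$ in \eqref{half}, we obtain
\begin{equation}\label{half2}
\begin{aligned}
\int_{\Sigma\cap\{h=0\}}f|w_1|\zeta\leq{}&\int_{\{x_1=s,\,w_1<0\}}\eta(\cL-w_1\cL_1)\,dx'+\int_{\{x_1=s,\,w_1>0\}}\eta\cL\,dx'\\
&+\int_{\{x_1=s,\,w_1>0\}}\zeta(s^*)\cL_1(\nabla w(s^*))\,w_1(s)\,dx'+C\int_{\Sigma\cap\{h=0,\,\zeta>0\}}\cL .
\end{aligned}
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{Integration over all half-spaces.}
We integrate \eqref{half2} in $s$. For almost every $x$ and $s<x_1$, we have $h(x)=0$ if and only if $w_1(x)<0$ and $(s,x')\in I(x)$. So the left side gives $\int_{\{w_1<0\}}fSw$, and the last term is bounded by the error term in \eqref{poly}.

In the third term we change variables on each line. Apart from finitely many points, $s\mapsto s^*$ is a piecewise smooth bijection from the left endpoints onto the right endpoints of the bounded components of the superlevel sets. From $w(s)=w(s^*)$ we get $w_1(s)|ds|=|w_1(s^*)||ds^*|$. The third term therefore becomes
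\[
-\int_{\{w_1<0,\ I(x)\text{ bounded}\}}\Big(\min_{\partial I(x)}\eta\Big)w_1\cL_1\,dx\leq-\int_{\{w_1<0\}}\eta\,w_1\cL_1+p\int_{B_2}\min\{1,\ell\}\cL .
\]
Here we used that $0\leq w_1\cL_1\leq p\cL$, that $0\le\eta\le1$, and that $\eta$ is $1$-Lipschitz. Altogether,
\[
\int_{\{w_1<0\}}fSw\leq\int\eta\cL-2\int_{\{w_1<0\}}\eta\,w_1\cL_1+C\int_{B_2}\min\{1,\ell\}\cL .
\]
By reflection, the same holds with $\{w_1>0\}$ in place of $\{w_1<0\}$. The sum of the two inequalities is \eqref{poly}.
\end{proof}

\subsection{Estimate of the Hartree term}
Put $K_e(x)=-(x\cdot e)\partial_eK(x)=\sigma(x\cdot e)^2|x|^{-\sigma-2}$.

\begin{lem}\label{lemH}
Let $u$ be an $(a,b)$-solution. For every $e\in\Sp$,
\[
q\int vu^{q-1}S_eu\geq\int\eta u^q\,(2v-aK_e\ast u^q)+a\iint_{I,J\Subset B_1}D(I,J)\,d\nu_e\,d\nu_e-CE_e,
\]
where $E_e=\int\min\{1,|I|\}\big(\int_{I\cap B_3}v\big)d\nu_e(I)$.
\end{lem}

\begin{proof}
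Let $\eta_I=\inf_I\eta$. This vanishes unless $I\Subset B_2$, and terms containing a vanishing factor $\eta_I$ are read as zero. The change of variables $t=u(x)$ on each line gives
\begin{equation}\label{h1}
q\int vu^{q-1}S_eu\geq\int\eta_I|I|\sum_{x\in\partial I}v(x)\,d\nu_e(I).
\end{equation}
For a bounded interval $I$ and a point $y$ off its line, put
\[
X_I(y)=|I|\sum_{x\in\partial I}K(x-y)-\int_I(2K-K_e)(x-y)\,dx .
\]
By \eqref{cake}, the right side of \eqref{h1} equals
\begin{equation}\label{h2}
\int\eta_I\int_I(2v-aK_e\ast u^q)\,d\nu_e(I)+a\iint\eta_I\Big(\int_JX_I\Big)d\nu_e(I)\,d\nu_e(J).
\end{equation}
We have $|2v-aK_e\ast u^q|\leq Cv$, and $0\leq\eta-\eta_I\leq\min\{1,|I|\}\one_{B_2}$ on $I$. So the first term in \eqref{h2} is at least $\int\eta u^q(2v-aK_e\ast u^q)-CE_e$.

Suppose now that $a>0$. Since $K_e\geq0$, we always have $X_I(y)\geq-2\int_IK(x-y)\,dx$. If $\dist(y,I)\geq|I|$, the relative oscillation of $K(\cdot-y)$ on $I$ is at most $C|I|/\dist(y,I)$. Hence
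\begin{equation}\label{h3}
X_I(y)\geq-C\min\Big\{1,\frac{|I|}{\dist(y,I)}\Big\}\int_IK(x-y)\,dx .
\end{equation}
In particular, the negative part of the integrand in the double integral in \eqref{h2} is integrable, which justifies the rearrangements below.

Let $J$ be bounded too, and write $x_e=x\cdot e$. An integration by parts along $I$ gives
\[
|I|\sum_{x\in\partial I}K(x-y)=2\int_I\big[K+(x_e-c_I)\partial_eK\big](x-y)\,dx,
\]
and therefore
\[
\int_JX_I=\int_I\int_J(x_e+y_e-2c_I)\,\partial_eK(x-y)\,dy\,dx .
\]
Since $\partial_eK$ is odd, it follows that $\int_JX_I+\int_IX_J=2D(I,J)$. Writing $\eta_I=\min\{\eta_I,\eta_J\}+(\eta_I-\eta_J)_+$ and symmetrizing, we find
\[
\iint\eta_I\int_JX_I=\iint\min\{\eta_I,\eta_J\}D(I,J)+\iint(\eta_I-\eta_J)_+\int_JX_I .
\]
The first term on the right is at least $\iint_{I,J\Subset B_1}D(I,J)$. For the second, let $I\Subset B_2$ and $y\in J$. Then $(\eta_I-\eta_J)_+\leq\min\{1,\dist(y,I)+|J|\}$, and $\dist(y,I)\geq1$ if $y\notin B_3$. Thus
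\[
(\eta_I-\eta_J)_+\min\Big\{1,\frac{|I|}{\dist(y,I)}\Big\}\leq\min\{1,|I|\}+\min\{1,|J|\}\one_{B_3}(y).
\]
By \eqref{h3} and \eqref{cake}, $a$ times the second term is at least $-CE_e$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{key}}
Testing the equation with $\eta u$, we bound the left side of \eqref{key2} by $\int_{B_2}u|\nabla u|^{p-1}$. Put $w=u/m$ and $h=w^{1-\theta/p}$. By Young's inequality,
\[
w|\nabla w|^{p-1}\leq w^{-\theta}|\nabla w|^p+w^{\theta p}h^p .
\]
By \eqref{wh}, $\int_{B_3}w^{\theta N}\leq C$, and $h\leq C$ on half of $B_3$. The H\"older and Sobolev-Poincar\'e inequalities then give
\[
\int_{B_3}w^{\theta p}h^p\leq C\|h\|_{L^{p^\star}(B_3)}^p\leq C\int_{B_3}w^{-\theta}|\nabla w|^p+C .
\]
This proves \eqref{key2}.

Next we average Lemmas \ref{lemD} and \ref{lemH} over $e$. By \eqref{len}, the error in Lemma \ref{lemD} has average at most $C\cR$. Since $\theta<q$, we also have
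\[
\int_{\Sp}E_e\,de\leq C\int_{B_3}v(x)\int_0^{u(x)}t^{q-1}(m/t)^\theta\,dt\,dx\leq C\cR .
\]
The average of $K_e$ is $\frac\sigma NK$, and that of $(\partial_eu)^2$ is $\frac1N|\nabla u|^2$. Therefore
\[
\Big(2-\frac\sigma N\Big)\int\eta vu^q+\frac\sigma N\,b\int\eta u^q+a\,\cD(u;B_1)\leq\frac{2q}{p^\star}\int\eta|\nabla u|^p+C\cR .
\]
For the critical exponent, $2q/p^\star=2-\sigma/N$. So \eqref{key1} follows from \eqref{key2}. \qed

\section{Necks and the isolation principle}\label{s4}

\subsection{Solutions with a neck}
Fix $\gamma$ with $\alpha<\gamma<\min\{\kappa,N/q\}$, and put $\Phi=A|x|^{-\gamma}$. For some constants $c_1,c_2>0$,
\[
-\Delta_p\Phi=c_1|x|^{-p}\Phi^{p-1},\qquad K\ast\Phi^q=c_2|x|^{N-\sigma}\Phi^q .
\]
Thus the quotient of $(K\ast\Phi^q)\Phi^{q-1}$ by $-\Delta_p\Phi$ is a constant multiple of $(A|x|^{\alpha-\gamma})^{2q-p}$. We fix $A>0$ so small that
\begin{equation}\label{super}
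-\Delta_p\Phi\geq(K\ast\Phi^q)\Phi^{q-1}\qquad\text{for }|x|>1 .
\end{equation}

\begin{defn}
A positive function $u\in C^1(\overline B_1)$ \emph{satisfies} (N) if
\begin{itemize}
\item[(N1)] $|x|^\gamma u<A$ on $\overline B_1$;
\item[(N2)] $Zu<0$ on $\partial B_1$;
\item[(N3)] $\sup_{|y|>1}|y|^\sigma\Psi(y)<0$, where $\Psi(y)=\int_{B_1}K(x-y)\cA(u^q)(x)\,dx$.
\end{itemize}
A solution \emph{has a neck} if one of its rescalings satisfies (N).
\end{defn}

Since $|y|^\sigma\int_{B_1}K(x-y)\,dx$ is bounded for $|y|>1$, condition (N) is open in $C^1(\overline B_1)$. It involves only the values of $u$ in the unit ball. The next proposition shows that it nevertheless controls $u$ everywhere.

\begin{prop}\label{glue}
Let $r>1$, and let $u$ be a positive solution in $\Omega\supset\overline B_r$ that satisfies {\rm(N)}. Put $G=B_r\setminus\overline B_1$, and let $0<\mu\leq\min_{\partial B_r}\min\{u,\Phi\}$. Then there is $z\in C^1(\overline G)$ with $\mu\leq z\leq\min\{u,\Phi\}$ such that
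\[
-\Delta_pz=(K\ast g)z^{q-1}\ \text{in }G,\qquad z=u\ \text{on }\partial B_1,\qquad z=\mu\ \text{on }\partial B_r,
\]
where $g=u^q\one_{B_1}+z^q\one_G$. Moreover, for all $1<\rho\leq r$,
\begin{equation}\label{gl}
\Pi(z;\rho)+\frac\rho q\int_{\partial B_\rho}(K\ast g)z^q\,dS\geq c\int_{\Omega\setminus B_1}\frac{u^q-g}{|y|^\sigma}\,dy\geq0,
\end{equation}
where $c>0$ depends only on $q$ and on the supremum in {\rm(N3)}.
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{Construction of $z$.}
Put $\bar u=\min\{u,\Phi\}$ on $\overline B_r$. By (N1), $\bar u=u$ on $\overline B_1$. By the minimum principle, $\bar u\geq\mu$. For $w\in C(\overline G)$, set
\[
\hat w=\min\{\max\{w,\mu\},\bar u\},\qquad g_w=u^q\one_{B_1}+\hat w^q\one_G .
\]
Let $\mathcal Tw$ be the solution of $-\Delta_pz=(K\ast g_w)\hat w^{q-1}$ in $G$ with the stated boundary values. The right side is nonnegative and bounded independently of $w$. So the range of $\mathcal T$ is bounded in $C^{1,\beta}(\overline G)$ for some $\beta>0$, by Lieberman's global estimate \cite{Lieb}. By uniqueness for the Dirichlet problem, $\mathcal T$ is continuous on $C(\overline G)$. Schauder's theorem gives a fixed point $z$, and $z\geq\mu$ by the minimum principle.

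Let $V=K\ast(\bar u^q\one_{B_r})$. By the equation for $u$ and by \eqref{super}, both $u$ and $\Phi$ are supersolutions of $-\Delta_p\phi=V\phi^{q-1}$ in $G$. Hence so is their minimum $\bar u$. On $\{z>\bar u\}$ we have $\hat z=\bar u$, so that $-\Delta_pz\leq V\bar u^{q-1}$ there. Testing with $(z-\bar u)_+$ gives $z\leq\bar u$. Thus $\hat z=z$, and $z$ solves the stated problem.

\smallskip
\noindent{\bf Step 2.} \emph{The Pohozaev identity.}
The function $g$ is Lipschitz on $\overline B_r$. By \eqref{poho},
\[
\Pi(u;1)=-\frac1q\int_{B_1}v\,\cA g,\qquad \Pi(z;\rho)-\Pi(z;1)=-\frac1q\int_{B_\rho\setminus B_1}(K\ast g)\cA g .
\]
Also $\int_{B_1}(v-K\ast g)\cA g=\int_{\Omega\setminus B_1}(u^q-g)\Psi$. Adding the two identities and using \eqref{N2}, we find that the left side of \eqref{gl} equals
\[
\big[\Pi(z;1)-\Pi(u;1)\big]+\frac1qQ(g;\rho)-\frac1q\int_{\Omega\setminus B_1}(u^q-g)\Psi\,dy .
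\]
The second term is nonnegative. By (N3), the third is at least the right side of \eqref{gl}.

It remains to show that the bracket is nonnegative. On $\partial B_1$, the functions $z$ and $u$ have the same values and the same tangential gradient, whose length we call $\tau$. Since $z\leq u$ in $G$, (N2) gives $\partial_rz\leq\partial_ru<-\alpha u$. As a function of the radial derivative $\xi$, the integrand of $\Pi(\,\cdot\,;1)$ is
\[
P(\xi)=(\xi+\alpha u)\,\xi(\xi^2+\tau^2)^{\frac{p-2}2}-\frac1p(\xi^2+\tau^2)^{\frac p2}.
\]
For $\xi<-\alpha u$,
\[
P'(\xi)=(\xi+\alpha u)\frac{d}{d\xi}\Big[\xi(\xi^2+\tau^2)^{\frac{p-2}2}\Big]<0 .
\]
Hence $P(\partial_rz)\geq P(\partial_ru)$ at every point of $\partial B_1$.
\end{proof}

\begin{cor}\label{neckfin}
A positive entire solution with a neck belongs to $D^{1,p}(\R^N)$ and is radial and strictly decreasing about some point.
\end{cor}

\begin{proof}
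We may assume that $u$ satisfies (N). Apply Proposition \ref{glue} with $r$ large and any admissible $\mu$. Since $z\leq\Phi$, estimate \eqref{log} on a covering by balls gives
\[
\int_{r/4<|x|<r/2}|\nabla z|^p\leq Cr^{-p(\gamma-\alpha)} .
\]
Hence $|\Pi(z;\rho)|\leq Cr^{-p(\gamma-\alpha)}$ for some $\rho\in(r/4,r/2)$. Since $g\leq\Phi^q$, the second term in \eqref{gl} is at most $Cr^{-2q(\gamma-\alpha)}$, and $u^q-g\geq(u^q-\Phi^q)_+$ outside $B_1$. Letting $r\to\infty$ in \eqref{gl}, we conclude that $u\leq\Phi$ everywhere.

As $\gamma>\alpha$, we have $u\in L^{p^\star}(\R^N)$. Estimate \eqref{log} on dyadic annuli gives $\int_{\R^N}(|\nabla u|^p+vu^q)<\infty$. In Proposition \ref{key} we have $m\leq CR^{-\gamma}$, and $m/u\leq1$ in $B_{3R}$. So $\cR\to0$ as $R\to\infty$, by dominated convergence. Hence $\cD(u;\R^N)=0$, and Lemma \ref{rigid} applies.
\end{proof}

\subsection{Radial solutions have a neck}

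\begin{lem}\label{slow}
There is no positive entire solution such that $\cD(u;\R^N)<\infty$ and $c\leq|x|^\alpha u\leq C$ for all large $|x|$.
\end{lem}

\begin{proof}
Suppose that $u$ is such a solution. Let $\mu=\liminf_{|x|\to\infty}|x|^\alpha u>0$, and choose $x_k$ with $\lambda_k=|x_k|\to\infty$ and $\lambda_k^\alpha u(x_k)\to\mu$. The rescalings $u_k=\lambda_k^\alpha u(\lambda_k\,\cdot)$ satisfy $u_k\leq C|x|^{-\alpha}$ and $K\ast u_k^q\leq C|x|^{-\sigma/2}$. Along a subsequence, $u_k\to U$ in $C^1_{loc}(\R^N\setminus\{0\})$, where
\[
\mu|x|^{-\alpha}\leq U\leq C|x|^{-\alpha},
\]
and the first inequality is an equality at some point of $\partial B_1$. By dominated convergence, $K\ast u_k^q\to V:=K\ast U^q$ away from $0$, and $-\Delta_pU=VU^{q-1}$ there.

Since the total defect of $u$ is finite, for each $\varepsilon>0$ we have
\[
\cD(u_k;\R^N\setminus\overline B_\varepsilon)=\cD(u;\R^N\setminus\overline B_{\varepsilon\lambda_k})\to0 .
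\]
By \eqref{lsc} and Lemma \ref{rigid}(ii), $U$ is radial. Thus $U(r)-\mu r^{-\alpha}$ has a zero minimum at $r=1$. In particular $U'(1)=-\alpha\mu\neq0$, so the radial equation shows that $U$ is $C^2$ near $r=1$. Comparing second derivatives at $r=1$, we get
\begin{equation}\label{touch}
V(1)\mu^{q-1}\leq-\Delta_p(\mu|x|^{-\alpha})\big|_{|x|=1}=\alpha^p\mu^{p-1}.
\end{equation}

By \eqref{poho} and \eqref{N2},
\[
q\,\Pi(u_k;1)+\int_{\partial B_1}(K\ast u_k^q)u_k^q\,dS=Q(u_k^q;1).
\]
We have $ZU=0$ on $\partial B_1$. So Fatou's lemma gives
\begin{equation}\label{lim}
|\partial B_1|\Big(-\frac qp\alpha^p\mu^p+V(1)\mu^q\Big)\geq Q(U^q;1).
\end{equation}
On the other hand,
\[
U^q(x)U^q(y)\geq\tfrac12\mu^q\big(|x|^{-\alpha q}U^q(y)+U^q(x)|y|^{-\alpha q}\big),
\]
and so \eqref{N3} gives $Q(U^q;1)\geq\frac12|\partial B_1|V(1)\mu^q$. With \eqref{lim} and \eqref{touch}, this yields
\[
\frac qp\alpha^p\mu^p\leq\frac12V(1)\mu^q\leq\frac12\alpha^p\mu^p,
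\]
which contradicts $2q>p$.
\end{proof}

\begin{lem}\label{radneck}
Every radial positive entire solution has a neck.
\end{lem}

\begin{proof}
Let the center be $0$. The solution is decreasing, so its defect vanishes. Put $\omega(r)=r^\alpha u(r)$. By Lemma \ref{inf}, $\omega\leq C$. By Lemma \ref{slow}, $\liminf_{r\to\infty}\omega=0$. Using Sard's theorem, choose a small regular value $\varepsilon<\omega(1)$ of $\omega$. Let $\rho$ be the first $r>1$ with $\omega(r)=\varepsilon$. Then $\omega'(\rho)<0$, and $\rho\to\infty$ as $\varepsilon\to0$. We claim that $\rho^\alpha u(\rho\,\cdot)$ satisfies (N) when $\varepsilon$ is small.

Condition (N2) is the inequality $\omega'(\rho)<0$. Since $r^\kappa u$ is nondecreasing, for $r\leq\rho$ we have
\[
\omega(r)\leq\min\{C,\varepsilon(\rho/r)^{\kappa-\alpha}\}\leq C\varepsilon^{\frac{\gamma-\alpha}{\kappa-\alpha}}(\rho/r)^{\gamma-\alpha}.
\]
This gives (N1). For $|y|>\rho$, \eqref{N1} and \eqref{N3} give
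\[
\int_{B_\rho}K(x-y)\cA(u^q)\,dx=\int_{B_\rho}\Gamma(x,y)\big(\varepsilon^q-\omega(|x|)^q\big)|x|^{-\alpha q}\,dx .
\]
The integrand on the right is nonpositive for $1\leq|x|\leq\rho$. For $|x|\leq1$ and $|y|\geq2$, $\Gamma(x,y)$ is comparable to $|y|^{-\sigma}$. So the integral is at most
\[
|y|^{-\sigma}\Big(C\varepsilon^q-c\int_{B_1}u^q\Big),
\]
and (N3) holds for small $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{main}: finite energy and radial symmetry}\label{s5}

\subsection{Blow-up analysis}
We begin with a Liouville theorem. For $a=0$ it is a case of the theorem of Serrin and Zou \cite{SZ}.

\begin{lem}\label{liou}
There is no $(a,b)$-solution with $b>0$ and $v$ bounded.
\end{lem}

\begin{proof}
Suppose that $u$ is one. By Lemma \ref{inf}, $q>p$, and on every ball the quantity $m$ of Proposition \ref{key} satisfies $R^{N-p}m^p\leq CR^{-\delta}$. Here $\delta=\frac{p^2}{q-p}-(N-p)$, which is positive because $q<p^\star$.

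Let $\cM=(|\nabla u|^p+vu^q)\,dx$. Since $v\leq Cb$, Proposition \ref{key} gives $\cM(B_R)\leq C\cR$. For $\Lambda>1$, split $\cR$ at the level $u=\Lambda m$, and use \eqref{log} below this level. We obtain
\[
\cM(B_R)\leq C\Lambda^{-\theta}\cM(B_{3R})+C\Lambda^pR^{-\delta}.
\]
The same holds for balls with any center. For $\Lambda$ large, Lemma \ref{absorb} gives $\cM(B_R)\leq CR^{-\delta}$. Hence $\cM=0$, which is absurd.
\end{proof}

Suppose that $-\Delta_pu=vu^{q-1}$ in $\Omega$, with $u$ and $v$ positive and continuous. We define the local scale
\[
\varrho=(vu^{q-p})^{-1/p},\qquad\text{so that}\qquad-\Delta_pu=\varrho^{-p}u^{p-1}.
\]
For $L\geq1$, we call $y$ an \emph{$L$-peak} if $B_{2L\varrho(y)}(y)\subset\Omega$ and $\varrho\geq\varrho(y)/2$ in this ball.

Peaks are found by the doubling argument of \cite{PQS}. If $\overline B_{4L\varrho(y_0)}(y_0)\subset\Omega$, there is an $L$-peak $y$ with
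\begin{equation}\label{double}
\varrho(y)\leq\varrho(y_0),\qquad|y-y_0|\leq4L\varrho(y_0).
\end{equation}
Indeed, if $y_j$ is not a peak, pass to a point $y_{j+1}\in B_{2L\varrho(y_j)}(y_j)$ with $\varrho(y_{j+1})<\varrho(y_j)/2$. The process stops, since $\varrho$ has a positive minimum on $\overline B_{4L\varrho(y_0)}(y_0)$.

For a $(1,b)$-solution, put
\[
d(x)=\min_{y\in\R^N}\big(|x-y|+\varrho(y)\big)>0 .
\]
Then $\varrho\geq d(x)/2$ in $B_{d(x)/2}(x)$. Lemmas \ref{basic} and \ref{inf} give
\begin{equation}\label{point}
u\leq Cd(x)^{-\alpha}\ \text{ in }B_{d(x)/4}(x),\qquad |\nabla u|^p+vu^q\leq Cu^pd^{-p}\ \text{ in }\R^N .
\end{equation}
By \eqref{double}, for every $x$ and every $L\geq1$ there is an $L$-peak $y$ with
\begin{equation}\label{near}
\varrho(y)\leq d(x),\qquad|x-y|\leq5Ld(x).
\end{equation}

\begin{lem}\label{blow}
Let $u_k\in C^1(\Omega_k)$ be positive and solve $-\Delta_pu_k=v_ku_k^{q-1}$, where $v_k=K\ast(u_k^q\one_{\Omega_k})+b_k<\infty$ and $b_k\geq0$. Let $y_k$ be an $L_k$-peak of $u_k$ with scale $\varrho_k$, and suppose that $L_k\to\infty$. Then a subsequence of $\varrho_k^\alpha u_k(y_k+\varrho_k\,\cdot)$ converges in $C^1_{loc}(\R^N)$ to a positive entire solution of \eqref{eq}.
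\end{lem}

\begin{proof}
{\bf Step 1.} \emph{The limit is an $(a,b)$-solution.}
Put $U_k=u_k(y_k+\varrho_k\,\cdot)/u_k(y_k)$, extended by zero outside its domain. In $B_{2L_k}$,
\[
-\Delta_pU_k=V_kU_k^{q-1},\qquad V_k=a_kK\ast U_k^q+b_k',\qquad a_k=\big(\varrho_k^\alpha u_k(y_k)\big)^{2q-p},
\]
for some $b_k'\geq0$. Moreover $U_k(0)=V_k(0)=1$, and $V_kU_k^{q-p}\leq2^p$ in $B_{2L_k}$. By Lemma \ref{basic} and chains of balls, a subsequence of $U_k$ converges in $C^1_{loc}$ to some $U>0$. Since $a_k\int KU_k^q\leq1$, we may assume that $a_k\to a<\infty$. If $a>0$, then $a\int KU^q\leq1$ by Fatou's lemma.

For $|y|\geq r\geq2|x|$ we have $|K(x-y)-K(y)|\leq C|x|r^{-1}K(y)$. Therefore
\[
V_k(x)=1+a_k\int_{B_r}\big(K(x-y)-K(y)\big)U_k^q(y)\,dy+O(|x|/r),
\]
uniformly in $k$. It follows that $V_k\to V=aK\ast U^q+b$ locally uniformly, where $b=1-a\int KU^q\geq0$ (and $b=1$ if $a=0$). So $U$ is an $(a,b)$-solution, and its local scale is at least $1/2$ everywhere.

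\smallskip
\noindent{\bf Step 2.} \emph{We have $a>0$.}
Otherwise $V\equiv1$, contrary to Lemma \ref{liou}. This conclusion holds for every sequence as in the statement. Arguing by contradiction, we therefore find $L_0\geq1$ and $c_0>0$ such that
\begin{equation}\label{nondeg}
\varrho(y)^\alpha u(y)\geq c_0\quad\text{at every $L_0$-peak $y$ of every $(1,b)$-solution $u$, for all $b\geq0$.}
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{We have $b=0$.}
If $q\leq p$, this follows from Lemma \ref{inf}, so let $q>p$. The function $u=a^{1/(2q-p)}U$ is a $(1,b')$-solution, where $b'$ is a positive multiple of $b$. It satisfies $\varrho\geq1/2$, hence $d\geq1/2$. By Lemma \ref{liou}, it suffices to show that its potential $v$ is bounded.

Fix $x$, and let $y$ be an $L_0$-peak as in \eqref{near}. By \eqref{nondeg},
\[
v(y)=\varrho(y)^{-p}u(y)^{p-q}\leq C\varrho(y)^{-\sigma/2}\leq C .
\]
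For $\xi\notin B_{d(x)/4}(x)$ we have $|y-\xi|\leq(20L_0+1)|x-\xi|$, so $K(x-\xi)\leq CK(y-\xi)$. Using \eqref{point} inside $B_{d(x)/4}(x)$, we conclude that
\[
v(x)\leq Cd(x)^{N-\sigma-\alpha q}+Cv(y)\leq C .
\]
Thus $b=0$, and $a^{1/(2q-p)}U$ is the required limit.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
By Corollary \ref{neckfin}, it is enough to show that every positive entire solution has a neck. Suppose that $u$ has none. Constants below may depend on $u$.

\smallskip
\noindent{\bf Step 1.} \emph{There is $L\geq1$ such that}
\begin{equation}\label{quant}
\cD\big(u;B_{L\varrho(y)}(y)\big)\geq1/L\qquad\text{\emph{for every $L$-peak $y$.}}
\end{equation}
Otherwise, for each $k$ there is a $k$-peak at which \eqref{quant} fails with $L=k$. By Lemma \ref{blow}, a sequence of rescalings of $u$ converges in $C^1_{loc}$ to a positive entire solution $U$. By \eqref{lsc}, $\cD(U;\R^N)=0$. So $U$ is radial by Lemma \ref{rigid}, and it has a neck by Lemma \ref{radneck}. Since (N) is an open condition, $u$ has a neck too, which is a contradiction.

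\smallskip
\noindent{\bf Step 2.} \emph{The defect is controlled by a discrete set of peaks.}
Choose a maximal set $Y$ of $L$-peaks for which the balls $B_{L\varrho(y)}(y)$, $y\in Y$, are pairwise disjoint. It is nonempty and locally finite.

If $y'$ is any $L$-peak, its ball meets the ball of some $y\in Y$. Either $\varrho(y)\leq\varrho(y')$, or $|y-y'|<2L\varrho(y)$, and then $\varrho(y)\leq2\varrho(y')$ because $y$ is a peak. In both cases $|y-y'|\leq3L\varrho(y')$. Together with \eqref{near}, this gives
\begin{equation}\label{dY}
\dist(x,Y)\leq8Ld(x)\qquad\text{for all }x\in\R^N .
\end{equation}
By \eqref{point},
\[
u^{-\theta}(|\nabla u|^p+vu^q)\leq Cd^{\alpha\theta-N}\leq C\dist(\cdot,Y)^{\alpha\theta-N}.
\]
Let $m=\min_{\overline B_{3R}(x_0)}u$. We have $R^\alpha m\leq C$ by Lemma \ref{inf}. So Proposition \ref{key} gives, for every ball,
\begin{equation}\label{DY}
\cD(u;B_R(x_0))\leq C(R^\alpha m)^\theta\Big(1+R^{-\alpha\theta}\int_{B_{3R}(x_0)}\dist(x,Y)^{\alpha\theta-N}dx\Big).
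\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{The set $Y$ is finite.}
Let $\cM$ be the counting measure on $Y$. By disjointness, at most $2^N$ points $y\in Y\cap B_r(x_0)$ have $L\varrho(y)>r$. The balls of the other points of $Y\cap B_r(x_0)$ lie in $B_{2r}(x_0)$. By \eqref{quant} and superadditivity,
\[
\cM(B_r(x_0))\leq2^N+L\,\cD(u;B_{2r}(x_0)).
\]
Apply \eqref{DY} with $R=2r$, and split the integral according to whether $\dist(x,Y)<\varepsilon r$, where $0<\varepsilon<1$. We obtain
\[
\cM(B_r(x_0))\leq C\varepsilon^{\alpha\theta}\cM(B_{7r}(x_0))+C\varepsilon^{-N},
\]
with $C$ independent of $x_0$, $r$ and $\varepsilon$. For small $\varepsilon$, Lemma \ref{absorb} with $\delta=0$ shows that $Y$ is finite.

\smallskip
\noindent{\bf Step 4.} \emph{The contradiction.}
Since $Y$ is finite, \eqref{dY} and \eqref{point} give $u\leq C|x|^{-\alpha}$ for large $|x|$. Also \eqref{DY} becomes
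\[
\cD(u;B_R)\leq C\Big(R^\alpha\min_{\overline B_{3R}}u\Big)^\theta\leq C .
\]
Hence $\cD(u;\R^N)<\infty$. By \eqref{quant}, the left side is at least $1/L$ for large $R$. So the same inequality gives $u\geq c|x|^{-\alpha}$ for large $|x|$. This contradicts Lemma \ref{slow}, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{harnack}}\label{s6}

A computation gives
\begin{equation}\label{thr}
\sigma+\kappa(q-1)-N=\frac{2p-\sigma(2-p)}{2(p-1)} .
\end{equation}
In Steps 1--4 we assume that this number is positive. In particular $q>1$. We may take $R=1$. As in Schoen's argument for the Yamabe equation, the contradiction will come from the sign of a Pohozaev integral.

\smallskip
\noindent{\bf Step 1.} \emph{Blow-up.}
Suppose that \eqref{H} fails. Then there are solutions $u_k$ in $\Omega_k\supset B_3$ and points $x_k\in\overline B_1$ such that $h_km_k^{p-1}\to\infty$, where $h_k=u_k(x_k)$ and $m_k=\min_{\overline B_2}u_k$. By Lemma \ref{inf}, $m_k\leq C$, so $h_k\to\infty$.

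If $\varrho\geq s$ in $B_s(x_k)$ for some $s\leq1$, then Lemmas \ref{basic} and \ref{inf} give $h_k\leq Cs^{-\alpha}$. So, with $s_k=C'h_k^{-1/\alpha}$ and $C'$ large, the ball $B_{s_k}(x_k)$ contains a point where $\varrho<s_k$. By \eqref{double} with $L_k=s_k^{-1/2}$, there are $L_k$-peaks $y_k$ with scales $\varrho_k\leq s_k$ and $|y_k-x_k|\to0$.

By Lemma \ref{blow}, the rescalings at these peaks converge, along a subsequence, to a positive entire solution. By Theorem \ref{main} and Lemma \ref{radneck}, this limit has a neck. After one more fixed rescaling, we obtain solutions $U_k$ that satisfy (N), with $U_k\geq c_1>0$ on $\partial B_1$. They are defined near $\overline B_{r_k}$, where $r_k=c/\varrho_k\to\infty$. Since $\kappa-\alpha=\alpha/(p-1)$,
\[
r_k^\kappa\min_{\overline B_{r_k}}U_k\geq c\,\varrho_k^{\alpha-\kappa}m_k\geq c\,\big(h_km_k^{p-1}\big)^{\frac1{p-1}}\to\infty .
\]

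Fix $\Lambda>0$, to be chosen below. For large $k$, we can apply Proposition \ref{glue} to $U_k$ with $r=r_k$ and $\mu=\Lambda r^{-\kappa}$. Let $z$ and $g$ be the resulting functions, and put $f=(K\ast g)z^{q-1}$. In Steps 2 and 3, the constants are independent of $\Lambda$ and $k$, and the estimates hold once $k$ is large in terms of $\Lambda$.

\smallskip
\noindent{\bf Step 2.} \emph{There is $\delta>0$ such that $f\leq C|x|^{-N-\delta}$ in $G$.}
If $f\leq\phi(|x|)$ in $G$, the comparison principle gives
\begin{equation}\label{bar}
z(x)\leq\mu+\int_{|x|}^r\Big[t^{1-N}\Big(C_1+\int_1^t\phi(s)s^{N-1}ds\Big)\Big]^{\frac1{p-1}}dt .
\end{equation}
Here $C_1$ is chosen so that the right side is at least $A$ on $\partial B_1$.

Suppose that $z\leq C|x|^{-\gamma'}$ in $G$ for some $\gamma'\in[\gamma,\kappa)$. This is true for $\gamma'=\gamma$. Since $g\leq\Phi^q$ in $B_1$, we then have
\[
K\ast g\leq C|x|^{-\min\{\sigma,\,\sigma+\gamma'q-N\}}\log(2|x|)\quad\text{in }G .
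\]
As $q>1$, it follows that $f\leq C|x|^{-p-\gamma'(p-1)-\tau(\gamma')}\log(2|x|)$, where
\[
\tau(\gamma')=\min\big\{\sigma-p+\gamma'(q-p),\ (\gamma'-\alpha)(2q-p)\big\}.
\]
The first entry is affine in $\gamma'$. It equals $\sigma/2$ at $\gamma'=\alpha$, and it equals the number \eqref{thr} at $\gamma'=\kappa$. So $\tau$ has a positive minimum on $[\gamma,\kappa]$. Hence there is a fixed $\varepsilon>0$, which we choose so that $(\kappa-\gamma)/\varepsilon$ is not an integer, such that
\[
f\leq C|x|^{-p-(\gamma'+\varepsilon)(p-1)} .
\]
If $\gamma'+\varepsilon<\kappa$, then \eqref{bar} gives $z\leq\mu+C|x|^{-\gamma'-\varepsilon}$. For large $k$ we have $\mu\leq r^{-\gamma'-\varepsilon}$, so we can replace $\gamma'$ by $\gamma'+\varepsilon$ and repeat. After finitely many steps, $\gamma'+\varepsilon>\kappa$. Since $p+\kappa(p-1)=N$, the claim follows.

\smallskip
\noindent{\bf Step 3.} \emph{The contradiction.}
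For large $k$, comparison with a $p$-harmonic function gives $z\geq\mu+\frac{c_1}2(|x|^{-\kappa}-r^{-\kappa})$. Together with \eqref{bar} and Step 2, this yields
\[
c_2r^{-\kappa-1}\leq-\partial_rz\leq C_2r^{-\kappa-1}\qquad\text{on }\partial B_r .
\]
Choose $\Lambda=2C_2/\kappa$. Since $z=\mu$ on $\partial B_r$ and $(\kappa+1)(p-1)=N-1$,
\[
\Pi(z;r)=\frac{p-1}p\int_{\partial B_r}|\partial_rz|^{p-1}\big(r|\partial_rz|-\kappa\mu\big)\,dS\leq-c\mu .
\]
On the other hand, by Step 2,
\[
\frac rq\int_{\partial B_r}(K\ast g)z^q\,dS=\frac{r\mu}q\int_{\partial B_r}f\,dS\leq C\mu r^{-\delta}.
\]
For large $k$ the sum is negative, contrary to \eqref{gl} with $\rho=r$. This proves \eqref{H}.

\smallskip
\noindent{\bf Step 4.} \emph{The energy bound.}
By the Caccioppoli inequality and \eqref{wh},
\[
\int_{B_{1/2}}\left(|\nabla u|^p+vu^q\right)\leq C\int_{B_1}\left(vu^q+u^p\right)\leq C\Big(\sup_{B_1}u\Big)\Big(\inf_{B_2}u\Big)^{p-1}.
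\]
So \eqref{HE} follows from \eqref{H}.

\smallskip
\noindent{\bf Step 5.} \emph{Sharpness.}
Now let $\sigma(2-p)\geq2p$, and suppose that a positive entire solution satisfies \eqref{H} for all $R$. By \eqref{wh}, $\int_{\R^N}vu^{q-1}<\infty$. By Theorem \ref{main} and \eqref{H}, $u\leq C|x|^{-\kappa}$ for large $|x|$, and the reverse bound holds by Lemma \ref{basic}. Since $v\geq c|x|^{-\sigma}$ for large $|x|$, we get $vu^{q-1}\geq c|x|^{-\sigma-\kappa(q-1)}$ there. By \eqref{thr}, this function is not integrable at infinity, which is a contradiction. The proof of Theorem \ref{harnack} is complete. \qed

\end{document}
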